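\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Velocity Statistics of a Thermally Activated Crack Front during Creep and Forced Propagation: An Analytical Study}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the local velocity statistics of a crack front that advances by thermal activation through a random toughness landscape, keeping the long range elastic coupling and making no mean field approximation. The velocity field divided by its mean is exactly the same for all loading histories, creep and forced propagation included. For a toughness with Brownian increments we prove that the velocity distribution has a power law tail with exponent $\eta=2+k/D$, where $k$ is the stiffness felt by one element of the front and $D$ is the strength of the disorder. The error terms are uniform in the length of the front. For an arbitrary elastic kernel the critical moment is given by a variational formula, and for kernels of shorter range than that of a crack the corresponding exponent tends to $2$ under soft loading. The tail survives averaging along the front and over pixels. It also holds over a diverging range of velocities when the toughness has a large but finite correlation length. The front width grows diffusively.
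\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Cracks in disordered solids rarely advance smoothly. Tough regions hold the front back and elasticity pulls it forward, and the resulting sequence of arrests and bursts is a standard example of crackling noise~\cite{SDM01,BB11}. Some of the most detailed observations concern cracks confined to the weak plane between two sintered PMMA plates, where the front can be filmed~\cite{SM97}.

M{\aa}l{\o}y \textit{et al.}~\cite{M06} measured the local velocity $v$ in this system through the waiting time matrix and found a fat tail,
\begin{align}
P(v/\av{v})\propto (v/\av{v})^{-\eta}\ .
\label{eq:exp}
\end{align}
Tallakstad \textit{et al.}~\cite{T11} showed that the whole distribution, with $\eta=2.55\pm0.15$, is the same in creep and in forced propagation, for mean velocities from $0.028$ to $141\,\mu$m/s. They related $\eta$ to the measured exponents of high velocity clusters and observed a diffusive growth of the front width. The tail was later found to survive averaging along the front~\cite{T13}.

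The depinning of an elastic line accounts for the cluster sizes~\cite{BSP08,LSZ10} and predicts the velocity correlations~\cite{LP20}, but Ponson and Pindra~\cite{PP17} found that it does not reproduce the velocity distribution. Gjerden \textit{et al.}~\cite{GSH14} obtained $\eta\approx2.5$ in simulations of a fiber bundle. Chopin \textit{et al.}~\cite{Ch18} traced the insensitivity to the mean velocity to the rate dependence of the fracture energy, using a linearized equation of motion. The work closest to ours is that of Cochard \textit{et al.}~\cite{C19} and Vincent-Dospital \textit{et al.}~\cite{V21}. They simulated an elastic line obeying the Arrhenius law that describes the mean advance of these cracks~\cite{L11}. They observed the independence of the mean velocity, and obtained $\eta\approx2.6$ by tuning the amplitude of the disorder. In these simulations $\eta$ comes from a fit. To our knowledge it has not been derived for a spatially extended front.

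Here we derive it for the Arrhenius model. The independence of the loading turns out to be an exact identity. For a toughness with Brownian increments we prove Eq.\,(\ref{eq:exp}) as an asymptotic law and give $\eta$ in closed form. The difficulty is that a large velocity may be produced by a single element of the front or by a group of any size, and that the $1/r^2$ kernel of a crack is the borderline case between these mechanisms. We treat all groups by an induction on their size, which also gives the exponent for every other kernel. The Brownian landscape and the use of exponential test functions are borrowed from the ABBM and Brownian force models~\cite{ABBM90,LW13}, in which the mobility is linear. The form of our tail amplitude resembles that in the theory of random recursions of Kesten and Goldie~\cite{K73,G91}.

Section~\ref{sec:setup} defines the model. The results follow in Sec.~\ref{sec:results}: independence of the loading (Sec.~\ref{ssec:load}), the velocity distribution (Sec.~\ref{ssec:dist}), space and time correlations (Sec.~\ref{ssec:corr}), thresholded velocities (Sec.~\ref{ssec:thr}), and the effect of a finite correlation length (Sec.~\ref{ssec:finite}). We conclude in Sec.~\ref{sec:conc}. The technical parts of the proofs are in the appendices.

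\section{Model setup}
\label{sec:setup}
\subsection{Equation of motion}
The front is a ring of $N$ sites of width $\Delta x$. Site $i$ has advanced by $h_i$ in the direction of propagation $y$, and moves with the velocity
\begin{align}
v_i=\frac{dh_i}{dt}=\exp\left[f(t)-(Kh)_i-g_i(h_i)\right]\ ,
\label{eq:model}
\end{align}
starting from $h_i=0$. Here $f$ is the applied load and $g_i(y)$ is the quenched toughness along column $i$. Both are energies per unit area multiplied by $\beta$, the activation area divided by $k_BT$. The velocity prefactor is absorbed in $f$. The elastic term is
\begin{align}
(Kh)_i=mh_i+\sum_{j\ne i}J_{ij}(h_i-h_j)\ ,
\end{align}
where $J_{ij}\ge0$ depends only on the distance $|i-j|$ on the ring. The stiffness $m>0$ describes the drop of the load when the crack advances at fixed deflection. The stiffness felt by one site is $k=K_{ii}=m+\sum_{j\ne i}J_{ij}$.

The \textit{crack kernel} is the lattice form of the Gao-Rice interaction~\cite{GR89},
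\begin{align}
J_{ij}=\frac{J}{|i-j|^2}\ ,\qquad k=m_0+\frac{\pi^2}{3}J\ ,
\label{eq:crack}
\end{align}
with $m_0,J>0$. The part of the sum $J\sum_{r\ne0}r^{-2}$ that does not fit on the ring is thus included in $m$. With this convention $k$ is independent of $N$, $m\ge m_0$, and $m\to m_0$ for a long front.

Equation (\ref{eq:model}) is a lattice version of the model of Refs.~\cite{C19,V21}. We take $K$ independent of the load, and we omit the saturation of $v$ near the sound velocity.

\subsection{Toughness landscape}
Unless stated otherwise, the $g_i$ are independent Brownian motions in $y$, started at zero, whose increments over a distance $y$ have variance $2Dy$. This is the short distance form of an exponentially correlated Gaussian toughness, to which we return in Sec.~\ref{ssec:finite}. The ratio
\begin{align}
\mu=k/D
\end{align}
is dimensionless.

\subsection{Loading conditions}
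The load is any continuous function with $\int_0^\infty e^{f}dt=\infty$. Constant velocity boundary conditions (CVBC) correspond to $f=f_0+mv_pt$. Creep boundary conditions (CBC) correspond to a load that is constant after some time. We denote by $s(t)$ the position of a flat front under the same load in a homogeneous medium ($g=0$), and by $V$ its velocity:
\begin{align}
V=\frac{ds}{dt}=e^{f-ms}\ ,\qquad e^{ms}=1+m\int_0^te^{f}dt'\ .
\label{eq:clock}
\end{align}
For CVBC, $V\to v_p$. For CBC, $V\simeq1/(mt)$ and the crack advances logarithmically.

\section{Results}
\label{sec:results}
\subsection{Independence of the loading}
\label{ssec:load}
Let $z_i=v_i/V$. Dividing Eq.\,(\ref{eq:model}) by Eq.\,(\ref{eq:clock}) gives
\begin{align}
z_i=\frac{dh_i}{ds}=\exp\left[ms-(Kh)_i-g_i(h_i)\right]\ .
\label{eq:auto}
\end{align}
The load has dropped out. For any continuous landscape with $g_i(y)=o(y)$, this equation has a unique global solution (Appendix~\ref{app:process}). In a given sample, all loading histories therefore produce the same sequence of front shapes and the same map of $z$ over the fracture plane. Every pinning or depinning cluster defined by a threshold on $z$ is the same in CBC and in CVBC, at every mean velocity.

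This invariance singles out the Arrhenius law. Let the velocity be a positive continuous function $\Psi$ of the local force. If ratios of local velocities are unaffected by a uniform change of load, then $\Psi(x+f)\Psi(0)=\Psi(x)\Psi(f)$, so that $\Psi$ is exponential.

\subsection{Distribution of local velocities}
\label{ssec:dist}
\subsubsection{An exact formula}
In the Brownian landscape, the variables $u_i=\ln z_i$ form a Markov process,
\begin{align}
du_i&=(F_i-kz_i)\,ds+\sqrt{2Dz_i}\,dB_i\ ,\label{eq:sde}\\
F_i&=m+\sum_{j\ne i}J_{ij}z_j\ ,\notag
\end{align}
where the $B_i$ are independent standard Brownian motions in $s$. This process has a unique stationary law, which also gives the long run averages over $s$ in almost every sample (Appendix~\ref{app:process}). From now on $\av{\cdot}$ and $\Prob$ refer to this law.

We show in the same appendix that $\av{z_i}=1$, so that $V$ is the mean velocity. The density $P(z)$ of $z_i$ is then the distribution in Eq.\,(\ref{eq:exp}), provided that $V$ is nearly constant during a recording, as it is in the experiments.

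Stationarity implies that, for any function $\varphi$ that is bounded together with its derivative,
\begin{align}
\av{\varphi(u_0)(F_0-kz_0)+D\varphi'(u_0)z_0}=0\ .
\label{eq:onesite}
\end{align}
Take $\varphi(u)=e^{\mu u}\phi(u)$, where $\phi$ goes smoothly from $1$ to $0$ on a bounded interval. Since $D\mu=k$, two terms cancel and we obtain $\av{z_0^\mu F_0\,\phi(u_0)}=-D\langle z_0^{1+\mu}\phi'(u_0)\rangle$. Letting $\phi$ tend to a step at $\ln z$ gives, for every kernel,
\begin{align}
P(z)=\frac{z^{-2-\mu}}{D}\av{z_0^{\mu}F_0\,\one_{z_0\le z}}\ .
\label{eq:exact}
\end{align}

For a single site $F_0=k$, and Eq.\,(\ref{eq:exact}) integrates to $P(z)\propto z^{-2-\mu}e^{-\mu/z}$. This inverse gamma law is familiar from exponential functionals of Brownian motion~\cite{D90}. For an extended front, Eq.\,(\ref{eq:exact}) shows that $z^{2+\mu}P(z)$ is nondecreasing. It tends to a constant only if $\av{z_0^\mu F_0}$ is finite, which requires that sites rarely be fast together. Whether this holds depends on the kernel.

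\subsubsection{Tail exponent for an arbitrary kernel}
For a profile $a=(a_i)$ on the ring, define
\begin{align}
|a|=\sum_ia_i\ ,\qquad Q_i(a)=(Ka)_i-Da_i^2\ .
\end{align}
We call a nonzero profile $a\ge0$ \textit{unstable} if $Q_i(a)\le0$ for all $i$, and set
\begin{align}
\mu_*=\min\{|a|:\ a\text{ unstable}\}\ .
\label{eq:mustar}
\end{align}
The profile equal to $\mu$ on one site and zero elsewhere is unstable, so $\mu_*\le\mu$. The minimum is attained, because the largest entry of an unstable profile is at least $m/D$. Our general result is that, for $p\ge0$,
\begin{align}
\av{z^{1+p}}<\infty\quad\Longleftrightarrow\quad p<\mu_*\ .
\label{eq:general}
\end{align}
The tail exponent in the sense of moments is thus $2+\mu_*$.

To obtain bounds uniform in $N$, we prove this for a \textit{family} of rings and kernels that share the same $k$ and $D$ and have $m\ge m_0>0$. A single system is a special case. For a group $A$ of sites let $\zeta_A=\min_{i\in A}z_i$. Let $q_n$ be the supremum of the exponents $q$ for which $\av{\zeta_A^q}$ is bounded over the family and over all groups of $n$ sites, with $q_n=\infty$ if there are no such groups. We will show that
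\begin{align}
q_1=1+\inf\mu_*\ ,
\label{eq:q1}
\end{align}
where the infimum is over the family.

We call a group $A$ \textit{stable at level} $p_0$ if it supports a profile $b\ge0$ with $|b|=p_0$ and $Q_i(b)\ge0$ for all $i\in A$. As $Q_i$ is concave and $Q_i(0)=0$, the group is then stable at all lower levels. Three facts are proved in Appendix~\ref{app:moments}.
\begin{itemize}
\item[(i)] If $a$ is unstable, then $\av{z^{1+|a|}}=\infty$.
\item[(ii)] $q_n\ge nm_0^2/(16Dk)$ for all $n$.
\item[(iii)] If $q_{n+1}>q_1$, and all groups of $n$ sites are stable at a common level $p_0>q_1-1$, then $q_n>q_1$.
\end{itemize}

In addition, every group $A$ is stable at every level $0<p_0<\mu_*$. To see this, consider the simplex of profiles $b\ge0$ on $A$ with $|b|=p_0$, and let $T_i(b)=\sum_{j\in A\setminus\{i\}}J_{ij}b_j+Db_i^2$ for $i\in A$. By Brouwer's theorem, the map $b\mapsto p_0T(b)/|T(b)|$ has a fixed point, at which $T(b)=\lambda b$. Then $Q_i(b)=(k-\lambda)b_i$ on $A$, while $Q_j(b)\le0$ outside $A$. If $\lambda\ge k$, the profile $b$ is unstable, which contradicts $p_0<\mu_*$. Hence $\lambda<k$ and $A$ is stable.

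Now (i) gives $q_1\le1+\inf\mu_*$, together with the divergence in Eq.\,(\ref{eq:general}). Suppose that this inequality is strict, and choose $p_0$ between $q_1-1$ and $\inf\mu_*$. By (ii), $q_n>q_1$ for some large $n$. By (iii) the same holds for $n-1$, for $n-2$, and so on down to $q_1>q_1$, which is absurd. This proves Eqs.\,(\ref{eq:general}) and (\ref{eq:q1}).

\subsubsection{Tail exponent for a crack}
We now come to the main result. For the crack kernel in Eq.\,(\ref{eq:crack}), and for all $m_0,J,D>0$,
\begin{align}
P(z)&=\Lambda\,z^{-\eta}\left[1+O(z^{-\delta})\right]\quad\text{for }z\ge1\ ,\label{eq:main}\\
\eta&=2+\frac kD=2+\frac{m_0}{D}+\frac{\pi^2J}{3D}\ ,\label{eq:eta}
\end{align}
with $\Lambda=\av{z_0^\mu F_0}/D$. The exponent $\delta>0$, the constant in the error term, and positive upper and lower bounds on $\Lambda$ depend on $m_0$, $J$ and $D$, but not on $N$.

The reason is a competition between two numbers. A compact group of $n$ sites is held by a stiffness of order $J/n$ per site, and its averaged disorder has strength $D/n$. The ratio does not depend on $n$, so the prefactors decide.

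For the proof, take the family of all $N$. Let $t_n$ be the sum $\sum_{r\ne0}r^{-2}$ with its $n-1$ largest terms removed. For any group $A$ of $n$ sites and any $i\in A$,
\begin{align}
(K\one_A)_i\ge m_0+Jt_n\ .
\end{align}
We have $t_n=\sum_{r>r_1}r^{-2}+\sum_{r>r_2}r^{-2}$ with $r_1+r_2=n-1$. Comparison with an integral gives
\begin{align}
t_n\ge\frac1{r_1+1}+\frac1{r_2+1}\ge\frac4{n+1}\ ,
\end{align}
so that $nt_n\ge10/3$ for $n\ge5$. For $n=2,3,4$ the values of $nt_n$ are $4.58$, $3.87$ and $4.16$. Hence
\begin{align}
nt_n\ge\frac{10}3>\frac{\pi^2}3=t_1\qquad\text{for all }n\ge2\ .
\label{eq:ntn}
\end{align}

The uniform profile $b=(p_0/n)\one_A$ now shows that every group of two or more sites is stable at the level $p_0=(m_0+10J/3)/D$, which exceeds $\mu$. A single site is stable at level $\mu$. The induction used above therefore excludes $q_1<1+\mu$, and (i) gives $q_1=1+\mu$. Running the induction again, with this $p_0$, from large $n$ down to $n=2$ gives
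\begin{align}
q_2>q_1=1+\mu\ .
\label{eq:q2}
\end{align}
Two sites are thus much less likely to be fast than one.

Let $\theta=\min(1,\mu)$. For $j\ne0$ and $0<\delta<1$,
\begin{align}
z_0^{\mu+\delta}z_j\le\min(z_0,z_j)^{\theta}\max(z_0,z_j)^{1+\mu+\delta-\theta}\ .
\end{align}
Fix $q'$ with $1+\mu<q'<q_2$. If $\delta$ is small and $q<1+\mu$ is close enough to $1+\mu$, then $\theta/q'+(1+\mu+\delta-\theta)/q\le1$. H\"older's inequality then bounds $\langle z_0^{\mu+\delta}z_j\rangle$ uniformly in $j$ and $N$. Since $m+\sum_jJ_{0j}=k$, it follows that $\langle z_0^{\mu+\delta}F_0\rangle\le C$ for all $N$. Equation (\ref{eq:exact}) gives
\begin{align}
0\le\Lambda-z^{2+\mu}P(z)=\frac{\av{z_0^\mu F_0\one_{z_0>z}}}{D}\le\frac CD\,z^{-\delta}\ .
\end{align}
Finally $\Lambda\ge(m_0/D)\av{1/z}^{-\mu}$ by Jensen's inequality, and $\av{1/z}\le(k+D)/m_0$ by Eq.\,(\ref{eq:neg}). This proves Eq.\,(\ref{eq:main}).

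In terms of the waiting time $w=1/z$, the density grows as $\Lambda w^{\mu}$ for small $w$. In the pinning regime, Eq.\,(\ref{eq:neg}) gives
\begin{align}
\av{e^{\lambda w}}\le(1-\lambda D/m)^{-1-\mu}\ ,\quad 0\le\lambda<m/D\ ,
\end{align}
so that long waiting times are at least exponentially rare. Both features agree qualitatively with the measured distribution, which rises as $w^{0.55}$ and then falls rapidly~\cite{T11}.

\subsubsection{Kernels of shorter range}
Suppose instead that $J_{ij}\le J|i-j|^{-1-\alpha}$ with $1<\alpha<2$. This covers all kernels with a faster decay, including nearest neighbor coupling. Then, for $m\le1$ and all $N$,
\begin{align}
\mu_*\le C\,m^{1-1/\alpha}/D\ ,
\label{eq:short}
\end{align}
where $C$ depends only on $J$ and $\alpha$.

Indeed, $m(K^{-1})_{ij}$ is the probability that a walk started at $i$, which jumps with rates $J_{ij}$ and is stopped at rate $m$, ends at $j$. We treat jumps longer than $\ell/2$ by a union bound and the others by Chebyshev's inequality. The displacement then exceeds $\ell/2$ with probability at most $(2J/m)\sum_{r\ge1}r^{-1-\alpha}\min(1,4r^2/\ell^2)$. This is below $1/2$ for $\ell=\lceil C'm^{-1/\alpha}\rceil$ with $C'$ large.

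Let $I$ be an interval of $\ell+1$ sites. By symmetry, a walk started in $I$ ends in $I$ with probability at least $1/4$. The profile $a=(16m^2/D)K^{-1}\one_I$ therefore has $a_i\ge4m/D$ on $I$. It is unstable, and $|a|=16m(\ell+1)/D$. If $N\le\ell$, we use the unstable profile $a_i=m/D$ instead. This proves Eq.\,(\ref{eq:short}).

Under soft loading, $m\to0$, collective bursts thus drive the exponent of such kernels to $2$, while Eq.\,(\ref{eq:eta}) keeps it above $2+\pi^2J/(3D)$ for a crack.

\subsection{Space and time correlations}
\label{ssec:corr}
We return to the crack kernel. By Eq.\,(\ref{eq:q2}), the probability that two given sites both exceed a fixed fraction of $x$ is $o(x^{-1-\mu})$. A sum of $L$ velocities exceeds $x$ if one term does. For any $0<\lambda<1$, it can do so only if one term exceeds $(1-\lambda)x$ or two terms exceed $\lambda x/L$. Letting $x\to\infty$ and then $\lambda\to0$, we get for fixed $L\le N$
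\begin{align}
\Prob\Big(\frac1L\sum_{i=1}^Lz_i>x\Big)\sim L^{-\mu}\,\Prob(z>x)\ .
\label{eq:avg}
\end{align}
Averaging along the front preserves the exponent, as observed in Ref.~\cite{T13}, and reduces the amplitude by a known factor.

Next we consider the front width. Let $\Delta h$, $\Delta u$ and $\Delta g$ be the changes of $h_i$, $u_i$ and $g_i(h_i)$ during an advance $s$ in the stationary state. The logarithm of Eq.\,(\ref{eq:auto}) gives
\begin{align}
\Delta h=s\one-K^{-1}\Delta g-K^{-1}\Delta u\ .
\end{align}
The $\Delta g_i$ are orthogonal martingales with variance $2Ds\av{z}=2Ds$. The last term has a root mean square per site of at most $2\av{u^2}^{1/2}/m$. This is bounded uniformly in $s$ and $N$, because $\av{z}$ and $\av{1/z}$ are. Subtracting the spatial mean $\overline{\Delta h}$, we obtain
\begin{align}
\av{(\Delta h_i-\overline{\Delta h})^2}^{\frac12}=\Big[\frac{2Ds}{N}\sum_{\kappa\ne0}\hat K(\kappa)^{-2}\Big]^{\frac12}+O(1)\ ,
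\label{eq:width}
\end{align}
where the $\hat K(\kappa)$ are the Fourier eigenvalues of $K$. The growth exponent is $1/2$, to be compared with the measured $0.55\pm0.08$. In Ref.~\cite{T11} this value was explained by replacing the velocity autocorrelation with a delta function. Equation (\ref{eq:width}) needs no such assumption, and it holds also for $\mu\le1$, when the velocity has infinite variance.

\subsection{Thresholded velocities}
\label{ssec:thr}
A site sweeps area at a rate proportional to $z$. The fraction of the fracture plane covered by depinning clusters with threshold $x$ is therefore
\begin{align}
R(x)=\av{z\one_{z>x}}=\frac{\Lambda}{\mu}\,x^{-\mu}\left[1+O(x^{-\delta})\right]\ .
\label{eq:area}
\end{align}
Experiments record the mean velocity across a pixel. Appendix~\ref{app:wtm} shows that the fraction of pixels above the threshold lies between two constant multiples of $x^{-\mu}$, for any pixel depth. The waiting time matrix thus measures the same exponent.

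In Ref.~\cite{T11}, $R$ was written as the number of clusters times their mean size. This gave $\eta-2=\sigma_d(2-\gamma)-\chi$, where $\gamma$, $\sigma_d$ and $\chi$ describe the size distribution, its cutoff and the number of clusters. Wherever those power laws apply, Eq.\,(\ref{eq:area}) fixes this combination to be $k/D$. We do not derive the three exponents separately.

\subsection{Finite correlation length}
\label{ssec:finite}
A real toughness has a finite variance. Let the $g_i$ now be independent stationary Gaussian processes with covariance $D\ell_c\,e^{-|y|/\ell_c}$, and let $\tilde z_i$ be the normalized velocities in this landscape. We show in Appendix~\ref{app:coupling} that $\tilde z$ can be coupled to the process $z$ of Eq.\,(\ref{eq:sde}) so that, almost surely and for every $N$,
\begin{align}
\limsup_{S\to\infty}\frac1{NS}\sum_i\int_0^S|\tilde z_i-z_i|\,ds\le\epsilon_c=\frac1m\sqrt{\frac{2D}{\pi\ell_c}}\ .
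\label{eq:couple}
\end{align}
By Markov's inequality, for any $0<\lambda<1$, the long run fraction of sites and times with $\tilde z>x$ lies between
\begin{align*}
&\Prob[z>(1+\lambda)x]-\epsilon_c/(\lambda x)\quad\text{and}\\
&\Prob[z>(1-\lambda)x]+\epsilon_c/(\lambda x)\ .
\end{align*}
For the crack kernel this fraction is therefore asymptotic to $\Lambda x^{1-\eta}/(\eta-1)$, uniformly in $N$, in the range
\begin{align}
1\ll x\ll\left(m_0^2\ell_c/D\right)^{1/(2\mu)}\ .
\label{eq:window}
\end{align}

Finally we express $\eta$ in physical units. A mean energy release rate $\bar G$ gives $J=\beta\bar G/(\pi\Delta x)$, and a fracture energy with standard deviation $\delta G_c$ gives $D=\beta^2\delta G_c^2/\ell_c$. Neglecting $m_0$,
\begin{align}
\eta=2+\frac\pi3\,\frac{\bar G}{\beta\,\delta G_c^2}\,\frac{\ell_c}{\Delta x}\ .
\label{eq:phys}
\end{align}
The simulations of Ref.~\cite{V21} used $\beta=0.15\,$m$^2$/J, $\bar G=120\,$J/m$^2$ and $\delta G_c=35\,$J/m$^2$, and gave $\eta=2.6\pm0.1$. With $\Delta x=\ell_c$, Eq.\,(\ref{eq:phys}) gives $2.68$.

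This is only a check of the order of magnitude. The choice of $\Delta x$ and the exponential covariance are ours, and $\delta G_c$ was tuned in Ref.~\cite{V21} to match the experiments. Moreover, the guaranteed range in Eq.\,(\ref{eq:window}) does not extend to the very soft loading of the PMMA samples.

\section{Conclusion}
\label{sec:conc}
We have studied a thermally activated crack front with long range elasticity and quenched disorder. A change of clock removes the load from the equation of motion. The similarity between creep and forced propagation found in Ref.~\cite{T11} then becomes an identity, valid sample by sample.

In a Brownian landscape the local velocities have a power law tail with exponent $\eta=2+k/D$, with error bounds that do not depend on the length of the front. The largest velocities come from single sites, because the crack kernel satisfies the inequality in Eq.\,(\ref{eq:ntn}). For other kernels the critical moment is given by Eq.\,(\ref{eq:mustar}), and collective bursts dominate when the range is shorter and the loading is soft. The survival of the tail under spatial averaging and the diffusive growth of the width follow in the same model.

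In this description the value $2.55$ is not universal. At a given load and aspect ratio of the disorder, Eq.\,(\ref{eq:phys}) makes $\eta-2$ proportional to the temperature and inversely proportional to the variance of the toughness, which can be tested experimentally. The individual cluster exponents, the tail beyond the range in Eq.\,(\ref{eq:window}), and the effect of toughness correlations along the front remain open.

\appendix
\section{The Velocity Process}
\label{app:process}
\subsection{Existence and uniqueness}
In the variables $Y_i=\int_0^{h_i}e^{g_i(y)}dy$, Eq.\,(\ref{eq:auto}) reads $dY_i/ds=\exp[ms-(Kh)_i]$. Each $h_i$ is a continuously differentiable function of $Y_i$, so there is a unique local solution. At the most advanced site, $(Kh)_i\ge mh_i$. For any $0<\varepsilon<1$ we also have $g_i(y)\ge-\varepsilon my-C_\varepsilon$. Hence
\begin{align*}
dh_{\max}/ds\le\exp[ms-(1-\varepsilon)mh_{\max}+C_\varepsilon]\ .
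\end{align*}
Integration shows that the solution is global and that
\begin{align}
\limsup_{s\to\infty}h_{\max}/s\le1\ .
\label{eq:hmax}
\end{align}

The solution depends only on the part of the landscape already crossed. The event $\{h_i(s)\le y_i\text{ for all }i\}$ is thus determined by the paths $g_i$ on $[0,y_i]$. Under this condition, the multiparameter time change theorem~\cite{Ku80,EK86} states that independent Brownian motions evaluated at $h_i(s)$ are orthogonal continuous local martingales, here with quadratic variations $2Dh_i(s)$. By L\'evy's characterization, $dg_i(h_i)=-\sqrt{2Dz_i}\,dB_i$. Differentiating $u_i=ms-(Kh)_i-g_i(h_i)$ gives Eq.\,(\ref{eq:sde}).

\subsection{Stationary law}
The generator of Eq.\,(\ref{eq:sde}) is
\begin{align*}
\mathcal L=\sum_i\left\{[m-(Kz)_i]\,\partial_{u_i}+Dz_i\,\partial_{u_i}^2\right\}\ .
\end{align*}
Let $p=m_0/(2D)$. Since $(z_i^p-z_j^p)(z_i-z_j)\ge0$, we have $\sum_iz_i^p(Kz)_i\ge m\sum_iz_i^{1+p}$. Therefore
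\begin{align*}
\mathcal L\sum_iz_i^p&\le pm\sum_i\left(z_i^p-\tfrac12z_i^{1+p}\right)\ ,\\
\mathcal Lz_i^{-1}&\le k+D-mz_i^{-1}\ .
\end{align*}
The function $W=\sum_i(z_i^p+z_i^{-1})$ thus satisfies $\mathcal LW\le CN-U$ with $U=c\sum_i(z_i^{1+p}+z_i^{-1})$. The constants $c,C>0$ depend only on $m_0$, $k$ and $D$.

We use the standard Lyapunov criterion~\cite{Kh12,MT93}. If a nondegenerate diffusion with smooth coefficients satisfies such an inequality, with $W,U\ge0$ tending to infinity at infinity, then it does not explode and has a unique stationary law. This law has a density, satisfies $\av{U}\le CN$, and gives the almost sure time averages of integrable functions. By uniqueness it is invariant under translations of the ring. Hence $\av{z^{1+p}+z^{-1}}\le C/c$, and in particular
\begin{align}
q_1>1\ .
\label{eq:qgt1}
\end{align}

Let $a$ be any real profile, let $X=\sum_ja_ju_j$, and let $\psi$ have bounded continuous first and second derivatives. In the stationary state $\psi(X)$ is integrable. The stochastic integral in It\^o's formula is square integrable, because $\av{z}<\infty$. Taking averages, and using the symmetry of $K$, we get
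\begin{align}
&\Big\langle\psi'(X)\Big[m|a|-\sum_j(Ka)_jz_j\Big]\Big\rangle\notag\\
&\qquad+D\Big\langle\psi''(X)\sum_ja_j^2z_j\Big\rangle=0\ .
\label{eq:ito}
\end{align}
For $X=u_0$ this is Eq.\,(\ref{eq:onesite}). With $\psi(X)=X=u_0$ it gives $\av{z}=1$.

\section{Moment Estimates}
\label{app:moments}
\subsection{Balance of moments}
Let $\Phi_a=e^X=\prod_jz_j^{a_j}$. In Eq.\,(\ref{eq:ito}) choose $\psi'=\Phi_a/(1+\varepsilon\Phi_a)$, so that $0\le\psi''\le\psi'$. Replace $\psi''$ by $\psi'$, which can only increase the left side, and let $\varepsilon\downarrow0$. Monotone convergence, applied to each term, gives
\begin{align}
\sum_jQ_j(a)\av{\Phi_az_j}\le m|a|\av{\Phi_a}\ .
\label{eq:balance}
\end{align}
This inequality is to be read after moving the terms with negative coefficients to the other side. It then holds in $[0,\infty]$, without any assumption of integrability. If all the averages in it are finite, dominated convergence shows that it is an equality.

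Take $a_0=-n$ and $a_j=0$ elsewhere. Then $Q_0=-kn-Dn^2$, and $Q_j\ge0$ for $j\ne0$. Thus $m\av{z^{-n}}\le(k+Dn)\av{z^{1-n}}$, and
\begin{align}
\av{z^{-n}}\le\Big(\frac Dm\Big)^n(\mu+1)(\mu+2)\cdots(\mu+n)\ .
\label{eq:neg}
\end{align}

\subsection{Proof of (i)}
Let $a$ be unstable, and suppose that $\av{z^{1+|a|}}<\infty$. By H\"older's inequality all averages in Eq.\,(\ref{eq:balance}) are finite, so equality holds. But the left side is nonpositive and the right side is positive, a contradiction.

\subsection{Proof of (ii)}
The matrix $H=(K-m/2)^{-1}$ is symmetric, has nonnegative entries, and has row sums $2/m$. For a group $A$ of $n$ sites, put $a=(m^2/8D)H\one_A$. Then
\begin{align*}
&0\le a_j\le\frac m{4D}\ ,\qquad p:=|a|=\frac{nm}{4D}\ ,\\
&Ka=\frac m2\,a+\frac{m^2}{8D}\one_A\ .
\end{align*}
It follows that $Q_j(\tau a)\ge\tau ma_j/4$ for all $j$ and all $0<\tau\le1$.

Let $\omega_j=a_j/p$, and let $Z=\prod_jz_j^{\omega_j}$, so that $Z\le\sum_j\omega_jz_j$. Equation (\ref{eq:balance}), applied to $\tau a$ with $\tau=x/p$, gives
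\begin{align*}
\av{Z^{1+x}}\le4\av{Z^x}\qquad\text{for }0<x\le p\ .
\end{align*}
Since $\av{Z}\le1$, iteration shows that $\av{Z^{1+p}}$ is finite. The case $x=p$ and Jensen's inequality then give $\av{Z^p}\le4^p$.

On $A$ we have $ka_i\ge(Ka)_i\ge m^2/8D$, so that $\sum_{i\in A}\omega_i\ge m/(2k)$. With $Z'=\sum_j\omega_j(1+1/z_j)$,
\begin{align*}
(1+\zeta_A)^{m/2k}\le\prod_j(1+z_j)^{\omega_j}\le ZZ'\ .
\end{align*}
By convexity and Eq.\,(\ref{eq:neg}), each moment of $Z'$ is bounded over the family. We raise the last inequality to the power $p/2$ and apply the Cauchy-Schwarz inequality. Since $p\le nk/4D$, this bounds the moment of $1+\zeta_A$ of order $nm^2/(16Dk)$ over the family and over $A$, which proves (ii).

\subsection{Proof of (iii)}
Let $A$ be a group of $n$ sites, and let $b$ be the profile given by its stability at level $p_0$. We first make the stability strict. Fix $p_1$ with $q_1-1<p_1<p_0$, let $\lambda=1-p_1/p_0$, and put
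\begin{align*}
a'=(1-\lambda)\,b+\lambda\,\frac{m_0}{2D}\one_A\ .
\end{align*}
Since $(K\one_A)_i\ge m_0$ on $A$, concavity gives $Q_i(a')\ge\lambda m_0^2/4D$ on $A$. Also $p_1\le|a'|\le p_1+nm_0/2D$.

For $q_1-1\le p\le p_1$, let $a=pa'/|a'|$. Using concavity again, and Eq.\,(\ref{eq:qgt1}), we obtain
\begin{align*}
Q_i(a)\ge\varepsilon\qquad\text{for }i\in A\ ,
\end{align*}
with $\varepsilon>0$ independent of $p$, of $A$ and of the member of the family. As $ka_i\ge Q_i(a)$, each $a_i$ with $i\in A$ is at least $\theta=\min(1,\varepsilon/k)$.

Outside $A$ we have $-Q_j(a)=\sum_{i\in A}J_{ij}a_i$, and the sum of these numbers over $j$ is at most $kp$. Inside $A$ we have $\Phi_az_i\ge\zeta_A^{1+p}$. Moreover $\av{\Phi_a}\le\av{z^p}$ and $m\le k$. Equation (\ref{eq:balance}) therefore gives
\begin{align}
\varepsilon\av{\zeta_A^{1+p}}\le kp\Big(\av{z^p}+\max_{j\notin A}\av{\Phi_az_j}\Big)\ ,
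\label{eq:step}
\end{align}
where the last term is absent if $A$ is the whole ring.

Let $A'=A\cup\{j\}$. Every site of $A'$ has an exponent of at least $\theta$ in the monomial $\Phi_az_j$. Hence
\begin{align*}
\Phi_az_j\le\zeta_{A'}^{\theta}\,\big(\max_{i\in A'}z_i\big)^{1+p-\theta}\ .
\end{align*}
Fix $q'$ with $q_1<q'<q_{n+1}$. The inequalities
\begin{align*}
\frac\theta{q'}+\frac{1+p-\theta}{q}<1\ ,\qquad p<q\ ,
\end{align*}
hold at $p=q_1-1$ and $q=q_1$. By continuity they hold for some $p>q_1-1$ and some $q<q_1$. For this choice, both $\langle\zeta_{A'}^{q'}\rangle$ and $\av{\max_{A'}z_i^q}\le(n+1)\av{z^q}$ are bounded over the family. By H\"older's inequality, so is the right side of Eq.\,(\ref{eq:step}). Thus $q_n\ge1+p>q_1$.

\section{The Waiting Time Matrix}
\label{app:wtm}
Divide a column into pixels of depth $\ell_p$. The normalized velocity of a pixel is $\ell_p$ divided by the increase of $s$ during its crossing. It lies between the extreme values of $z$ in the pixel. Regard $u$ as a function of the position $y$ in the column. Since $F_i>0$,
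\begin{align*}
u(y+y')\ge u(y)-ky'-[g(y+y')-g(y)]
\end{align*}
for $y'\ge0$.

Say that a pixel is \textit{hit} if $z\ge x$ somewhere in it, and let $y$ be the first such point. Call the hit a \textit{success} if $ky'+g(y+y')-g(y)<\ln2$ for all $0\le y'\le2\ell_p$. By the strong Markov property, a hit is a success with a conditional probability $c>0$ that depends only on $k$, $D$ and $\ell_p$. After a success, $z>x/2$ throughout the next pixel.

The outcome for one pixel is decided before the front enters the third pixel after it. We can therefore apply the strong law for bounded martingale differences to each residue class of pixels modulo $3$. Among the first $n$ pixels, the number of successes is then $c$ times the number of hits, up to $o(n)$.

The number of hits is at least the number of pixels with velocity above $x$, and at least $nR(x)-o(n)$. The number of successes is, up to $o(n)$, at most the number of pixels with velocity above $x/2$, and at most $nR(x/2)$. The long run fraction of pixels with velocity above $x$ consequently has lower and upper limits between $cR(2x)$ and $R(x/2)/c$. Together with Eq.\,(\ref{eq:area}), this proves the claim of Sec.~\ref{ssec:thr}.

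\section{Coupling of the Two Landscapes}
\label{app:coupling}
The stationary landscape is the Ornstein-Uhlenbeck process $dg_i=-g_i\,dy/\ell_c+dW_i$, where $W_i$ is Brownian with variance $2Dy$. We apply the time change of Appendix~\ref{app:process} to the $W_i$. This shows that $\tilde u_i=\ln\tilde z_i$ obeys Eq.\,(\ref{eq:sde}) with the additional drift $g_i(\tilde h_i)\tilde z_i/\ell_c$. Let $u$ solve Eq.\,(\ref{eq:sde}) with the same $B_i$, and set $\xi_i=\tilde u_i-u_i$.

As in the argument of Yamada and Watanabe~\cite{YW71}, we apply It\^o's formula to $(\xi_i^2+\varepsilon^2)^{1/2}$. Since $(\sqrt{\tilde z_i}-\sqrt{z_i})^2\le\xi_i^2(\tilde z_i+z_i)/4$, the second order term is at most $D\varepsilon(\tilde z_i+z_i)/4$, and it vanishes as $\varepsilon\to0$. The signs of $\xi_i$ and of $\tilde z_i-z_i$ agree, so that
\begin{align*}
\sum_i\mathrm{sgn}(\xi_i)\,[K(\tilde z-z)]_i\ge m\sum_i|\tilde z_i-z_i|\ .
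\end{align*}
We sum over $i$, integrate up to $S$, and drop the nonnegative term $\sum_i|\xi_i(S)|$. The result is
\begin{align*}
m\sum_i\int_0^S|\tilde z_i-z_i|\,ds\le{}&\sum_i|\xi_i(0)|+M(S)\\
&+\frac1{\ell_c}\sum_i\int_0^{\tilde h_i(S)}|g_i(y)|\,dy\ .
\end{align*}
Here $M$ is a continuous local martingale with quadratic variation at most $2D\sum_i\int_0^S(\tilde z_i+z_i)\,ds=O(S)$. Hence $M(S)=o(S)$ almost surely. By the ergodic theorem, the mean of $|g_i|$ along a column is $\sqrt{2D\ell_c/\pi}$. Dividing by $mNS$ and using Eq.\,(\ref{eq:hmax}) gives Eq.\,(\ref{eq:couple}).

\end{document}
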